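\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thmintro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{queintro}[thmintro]{Question}
\newtheorem{defn}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\title[Surfaces of type $(1,2,2)$ on abelian threefolds]
{Failure of very ampleness of the canonical bundle of surfaces of type
$(1,2,2)$ on abelian threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
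\subjclass[2020]{14J29, 14K25, 14C20}

\begin{document}

\begin{abstract}
The main theorem of arXiv:1808.05302 states that a general surface of type
$(1,2,2)$ in an abelian threefold has very ample canonical bundle. We show
that this is false: no smooth surface of this type has very ample canonical
bundle. The proof rests on one B\'ezout count. The same count shows that the
statement is true for every other type $(d_1,d_2,d_3)$ with
$d_1d_2d_3\geq 4$. In particular, canonically embedded surfaces in $\PR^5$
with $p_g=6$, $q=3$ and $K^2=24$ do exist, and are provided by the type
$(1,1,4)$.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the canonical map of a smooth ample surface $S$ in a
complex abelian threefold $A$. The type of $S$ is the type $(d_1,d_2,d_3)$ of
the polarization $\OC_A(S)$, and we put $d=d_1d_2d_3$. Cesarano's main
theorem \cite[Theorem 1]{Ces} asserts that the canonical map embeds a general
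surface of type $(1,2,2)$ in $\PR^5$. Our aim was to find a simpler proof of
it. We give none, because \emph{the assertion is false}.

\begin{thmintro}\label{thm:no}
Let $S$ be any smooth surface of type $(1,2,2)$ in an abelian threefold. Then
the canonical map of $S$ is not an embedding.
\end{thmintro}

Thus no stronger generality assumption can repair the statement. It becomes
true if the type is changed.

\begin{thmintro}\label{thm:yes}
Let $(A,\LL)$ be a general polarized abelian threefold of type
$(d_1,d_2,d_3)\neq(1,2,2)$ with $d\geq4$, and let $S$ be general in $|\LL|$.
Then the canonical map embeds $S$ in $\PR^{d+1}$.
\end{thmintro}

Two questions motivated \cite{Ces}. The first comes from the theory of
canonical surfaces.

\begin{queintro}
Is there an irregular surface with $p_g=6$ and $K^2=24$ which is canonically
embedded in $\PR^5$?
\end{queintro}

Regular examples were found by Catanese \cite{Cat}. Theorem~\ref{thm:no} rules
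out the irregular examples proposed in \cite{Ces}, but Theorem~\ref{thm:yes}
for the type $(1,1,4)$ shows that the answer is still yes. That type was left
open in \cite{Ces} and \cite{CC}.

\begin{queintro}
For which types is a general ample divisor in an abelian variety of dimension
$g$ canonically embedded?
\end{queintro}

Catanese and Cesarano \cite{CC} proved that the general canonical map is
birational for every non-principal type, including $(1,2,2)$; see \cite{Cat2}
for another proof. For $g\geq 3$ they showed that an embedding requires
$d\geq g+1$. Partly on the strength of \cite{Ces}, they conjectured that this
inequality is sufficient. Our theorems say that for $g=3$ the conjecture fails
for exactly one type.

The reason for the failure is the following. Let $\phi$ be the map defined by
$|\LL|$. For fixed $a\in A$, the equation $\phi(x)=\phi(x+a)$, suitably
interpreted at the base points, has at most $24d$ isolated solutions. In type
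$(1,2,2)$ the evident solutions already reach this bound:
\[
24\cdot 4=16+16+64 .
\]
They are the points for which $x$ is a base point, or $x+a$ is a base point,
or $x+a=-x$. No further solution can be isolated, so a Jacobian determinant
vanishes identically. This produces pairs of points with the same canonical
image.

We use no result of \cite{Ces}, but we take from it the idea of deforming a
quotient of a product of three elliptic curves with its sign involutions. The
sixteen base points are well known \cite{NR,Ces}. Lemma~\ref{lem:count} is an
instance of the refined B\'ezout theorem \cite[Chapter 12]{Ful}. The use of
the difference map, and the argument for $X_a$ in Lemma~\ref{lem:finite}, come
from Debarre, Hulek and Spandaw \cite[proof of Proposition 6]{DHS}. Our base
point free examples follow \cite{BLR} and \cite[Proposition 2]{DHS}.

The plan is as follows. Section~\ref{sec:prel} expresses the failure of very
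ampleness in terms of $\phi$ and proves the count. Section~\ref{sec:no} proves
Theorem~\ref{thm:no}. Section~\ref{sec:yes}, which is independent of
Section~\ref{sec:no}, proves Theorem~\ref{thm:yes}.

\section{Preliminaries and notation}\label{sec:prel}

We refer to \cite{BL} for the basic theory of abelian varieties. Let
$A=V/\Lambda$ be an abelian threefold and $\LL$ an ample line bundle of type
$(d_1,d_2,d_3)$, so that $h^0(\LL)=d$ and $\LL^3=6d$. All tangent spaces of
$A$ are identified with $V$. The isogeny
\[
\lambda\colon A\longrightarrow\Pic^0(A),\qquad
a\longmapsto t_a^*\LL\otimes\LL^{-1},
\]
has kernel $K(\LL)$ of order $d^2$. If $g_{ij}$ are transition functions of
$\LL$, its differential is the isomorphism
\begin{equation}\label{eq:dlambda}
V\longrightarrow H^1(A,\OC_A),\qquad v\longmapsto[\partial_v\log g_{ij}].
\end{equation}

Let $A^\circ$ be the complement of the base locus of $|\LL|$, and let
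$\phi\colon A^\circ\to\PR^{d-1}$ be the associated morphism. Given a basis
$s_0,\dots,s_{d-1}$ of $H^0(\LL)$, we write
$F=(s_1/s_0,\dots,s_{d-1}/s_0)$ for the expression of $\phi$ on
$\{s_0\neq0\}$.

\begin{defn}
For $0\neq a\in A$ and $0\neq v\in V$, put
\[
X_a=\{x\in A^\circ\cap(A^\circ-a) : \phi(x)=\phi(x+a)\},\qquad
R_v=\{x\in A^\circ : d\phi_x(v)=0\}.
\]
These are schemes, with local equations $F(x)-F(x+a)=0$ and $\partial_vF(x)=0$
respectively. At a solution $x$, and with $y=x+a$, the differentials of these
equations are the linear maps $V\to T_{\phi(x)}\PR^{d-1}$ given by
\[
D_{x,y}=d\phi_x-d\phi_y,\qquad D'_{x,v}=d(\partial_vF)_x .
\]
Thus $T_xX_a=\ker D_{x,y}$ and $T_xR_v=\ker D'_{x,v}$. The map $D'_{x,v}$ does
not depend on the chart, since $\partial_vF(x)=0$.
\end{defn}

\begin{prop}\label{prop:crit}
Let $S\in|\LL|$ be smooth, with canonical map $\phi_S$, and let
$H\subset\PR^{d-1}$ be the corresponding hyperplane. Then $p_g(S)=d+2$,
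$q(S)=3$ and $K_S^2=6d$. Moreover, for distinct $x,y\in S\cap A^\circ$ and
$0\neq v\in T_xS$:
\begin{enumerate}
\item $\phi_S(x)=\phi_S(y)$ if and only if $\phi(x)=\phi(y)$ and the image of
$D_{x,y}$ is tangent to $H$;
\item $(d\phi_S)_x(v)=0$ if and only if $x\in R_v$ and the image of $D'_{x,v}$
is tangent to $H$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $S=\{\theta=0\}$. We first recall the standard description of the
canonical sections (see \cite{Green,CC}). In the cohomology sequence of
$0\to\OC_A\to\LL\to\omega_S\to0$, the coboundary of $\partial_v\theta|_S$ is,
up to sign, the class \eqref{eq:dlambda}. Hence $H^0(\omega_S)$ is the direct
sum of $H^0(\LL)/\C\theta$ and $\{\partial_v\theta|_S : v\in V\}$, and
$p_g=d+2$. The other invariants follow from the Lefschetz hyperplane theorem
and adjunction.

Now $\theta/s_0$ is an affine function of $F$, whose linear part $\ell$ cuts
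out the direction of $H$. On $S$ we have
$\partial_v\theta/s_0=\partial_v(\theta/s_0)=\ell(\partial_vF)$. So on
$S\cap\{s_0\neq0\}$, which is the preimage of an affine chart under $\phi_S$,
the canonical map is
\[
x\longmapsto\bigl(F(x),\ \ell\circ dF_x\bigr).
\]
Both assertions follow from this formula.
\end{proof}

\begin{lem}\label{lem:count}
Let $\EE$ be an extension of two line bundles on $A$, both numerically
equivalent to $\LL$. Let $B\subset\PR(\EE)$ be the base scheme of a subspace
$U$ of $H^0(\EE)=H^0(\OC_{\PR(\EE)}(1))$. Then
\[
\sum_{z\text{ isolated in }B}2^{\dim T_zB}\ \leq\ 24d .
\]
\end{lem}

\begin{proof}
The bundle $\EE$ is ample, so the tautological class $h$ on the fourfold
$\PR(\EE)$ is ample. From $(h-\LL)^2\equiv0$ we get $h^4=4\LL^3=24d$.

Four general elements of $U$ have only finitely many common zeros outside $B$.
So an isolated point $z$ of $B$ is an isolated common zero, say of
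multiplicity $\mu_z$. Put $e=\dim T_zB$. After a linear change, $e$ of the
four sections vanish to order at least two at $z$, whence $\mu_z\geq2^e$.

Choose $n$ with $nh$ very ample. The $n$-th powers of the four sections meet
at $z$ with multiplicity $n^4\mu_z$. A small general perturbation of these
powers has exactly $n^4h^4$ common zeros, and $n^4\mu_z$ of them are near $z$.
Hence $\sum\mu_z\leq h^4$.
\end{proof}

\begin{rmk}\label{rmk:B}
We apply the lemma to two bundles. The sections $(s,t_a^*s)$ of
$\LL\oplus t_a^*\LL$ have base scheme $B_a$ with local equations
\begin{equation}\label{eq:Ba}
\alpha\,s(x)+\beta\,s(x+a)=0\qquad\text{for all } s\in H^0(\LL),
\end{equation}
where $[\alpha:\beta]$ is the fibre coordinate. Over
$A^\circ\cap(A^\circ-a)$ every solution has $\alpha\beta\neq0$. If
$s_0(x)\neq0$, the equation for $s_0$ determines $[\alpha:\beta]$, and the
others become $F(x)=F(x+a)$. So this open part of $B_a$ is isomorphic to
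$X_a$.

Similarly, the pairs $(s,\partial_vs)$ are sections of the extension of $\LL$
by $\LL$ with transition matrices
$\left(\begin{smallmatrix}g_{ij}&0\\ \partial_vg_{ij}&g_{ij}\end{smallmatrix}\right)$.
Their base scheme has equations $\alpha s+\beta\,\partial_vs=0$. The same
elimination identifies its part over $A^\circ$ with $R_v$.

In particular, the inequality of Lemma~\ref{lem:count} holds for $X_a$ and for
$R_v$.
\end{rmk}

\begin{nota}\label{not:family}
Choose a subgroup $G\subset(\Q/\Z)^3$ isomorphic to $\bigoplus_i\Z/d_i$, and
let $\Gamma\subset\Z^3$ be its annihilator. For $\tau$ in the Siegel space
$\HH_3$, put $A_\tau=\C^3/(\tau\Z^3\oplus\Gamma)$. Let $\LL_\tau$ be the line
bundle whose sections are the entire functions satisfying
\begin{equation}\label{eq:aut}
\theta(z+\tau m+\gamma)=e^{-\pi i\,m\cdot\tau m-2\pi i\,m\cdot z}\,\theta(z)
\qquad(m\in\Z^3,\ \gamma\in\Gamma).
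\end{equation}
It has type $(d_1,d_2,d_3)$, and up to translation every pair $(A,\LL)$ of
this type is isomorphic to some $(A_\tau,\LL_\tau)$. Indeed, a change of basis
of $\Z^3$ brings $\Gamma$ to the usual form $\bigoplus_i d_i\Z$. A basis of
$H^0(\LL_\tau)$ is given by
\[
\theta_c(z,\tau)=\sum_{n\in c+\Z^3}e^{\pi i\,n\cdot\tau n+2\pi i\,n\cdot z},
\qquad c\in G .
\]
If $\tau$ is diagonal, these are products of the analogous series in one
variable:
\begin{equation}\label{eq:prod}
\theta_c(z,\tau)=\prod_{j=1}^3\vartheta_{c_j}(z_j,\tau_{jj}).
\end{equation}
For $k\in\Q/\Z$, the zeros of $\vartheta_k(\cdot,t)$ are simple and form the
set $\frac12+(\frac12-k)t+\Z+t\Z$. These sets are disjoint for distinct $k$.
\end{nota}

\begin{rmk}\label{rmk:closed}
Using the basis $(\theta_c)$, let $\MM\subset\HH_3\times\PR^{d-1}$ be the set
of pairs $(\tau,S)$ with $S\in|\LL_\tau|$ smooth. Its complement is a closed
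analytic subset, so $\MM$ is connected and dense if it is non-empty.

Let $\NN\subset\MM$ be the locus where $\omega_S$ is not very ample. As $p_g$
is constant, the subschemes of length two which are not separated by
$|\omega_S|$ form a closed analytic subset of the relative Hilbert scheme.
Its image $\NN$ is closed analytic by the proper mapping theorem. Hence there
are two possibilities. Either $\NN=\MM$, or $\NN$ has empty interior and the
general surface is canonically embedded.
\end{rmk}

\section{On the canonical map of surfaces of type $(1,2,2)$}\label{sec:no}

In this section $d=4$, and we take
\[
G=\bigl\{0,\ (0,\tfrac12,\tfrac12),\ (\tfrac12,0,\tfrac12),\
(\tfrac12,\tfrac12,0)\bigr\},\qquad
\Gamma=2\Z^3+\Z\varepsilon,\quad \varepsilon=(1,1,1).
\]
Since $c=-c$ in $G$, all sections of $\LL_\tau$ are even functions. We fix a
diagonal matrix $\tau_0\in\HH_3$. A base point $b$ is called \emph{simple} if
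the differentials $ds_b$ of the sections span $V^\vee$.

\begin{lem}\label{lem:base}
For $\tau$ near $\tau_0$, the system $|\LL_\tau|$ has at least $16$ simple
base points. Moreover $\MM\neq\emptyset$.
\end{lem}

\begin{proof}
First let $\tau=\tau_0$. At a given point, the elements
$c\in\{0,\frac12\}^3$ for which the product \eqref{eq:prod} is non-zero form a
non-empty face of this cube. Every edge of the cube meets $G$. So at a base
point the face is a single vertex outside $G$. Its three neighbours lie in
$G$, and the differentials of the corresponding sections are non-zero
multiples of $dz_1,dz_2,dz_3$. Thus every base point of $|\LL_{\tau_0}|$ is
simple, and the general member is smooth by Bertini's theorem.

For any $\tau$, put $b=(\tau\varepsilon+\varepsilon)/2$. Formula
\eqref{eq:aut} with $z=-b$ and $m=\gamma=\varepsilon$ gives
$\theta(b)=-\theta(-b)$. As $\theta$ is even, $b$ is a base point. It is
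simple at $\tau_0$, hence also for $\tau$ nearby. Its translates by
$K(\LL_\tau)$ are $16$ simple base points.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{prop:key}
Let $\tau$ be as in Lemma~\ref{lem:base}. Let $x,y\in A_\tau^\circ$ be points
at which $\phi$ is a local isomorphism, with $\phi(x)=\phi(y)$ and
$y\neq\pm x$. Then $D_{x,y}$ is not invertible.
\end{prop}

\begin{proof}
Suppose that it is invertible. Let $\sigma$ be the local isomorphism with
$\sigma(x)=y$ and $\phi\circ\sigma=\phi$. Since
$D_{x,y}=d\phi_y\circ(d\sigma_x-\mathrm{id})$, the map $z\mapsto\sigma(z)-z$
is a local isomorphism at $x$. All our assumptions also hold for the nearby
pairs $(z,\sigma(z))$. So we may assume that $a=y-x$ lies outside any given
proper closed subvariety of $A_\tau$. We now list isolated points of the
scheme $B_a$ defined by \eqref{eq:Ba}.

(i) Let $b$ be a simple base point. The kernel of $s\mapsto ds_b$ is spanned
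by one non-zero section $s_b$, and $s_b(b+a)\neq0$ because $a$ is general. At
$(z,\beta)=(b,0)$, the equation $s(z)+\beta s(z+a)=0$ has differential
$ds_b+s(b+a)\,d\beta$, which vanishes only for $s=0$. As $h^0(\LL_\tau)=4$,
the point $(b,[1:0])$ is isolated in $B_a$. This gives $16$ points with
$\beta=0$.

(ii) In the same way $s_b(b-a)\neq0$, and $(b-a,[0:1])$ is isolated in $B_a$.
This gives $16$ points with $\alpha=0$.

(iii) Let $z$ be one of the $64$ solutions of $2z=-a$. The map $\phi$ is
defined and is a local isomorphism on a dense Zariski open set, and this set
contains all these points because $a$ is general. Since $\phi$ is even, we
have $\phi(z+a)=\phi(-z)=\phi(z)$, and $D_{z,-z}=2\,d\phi_z$ is invertible.
This gives $64$ isolated points of $X_a$, that is, points with
$\alpha\beta\neq0$.

(iv) The point $x$ is isolated in $X_a$, because $D_{x,y}$ is invertible. It
does not occur in (iii), because $2x+a=x+y\neq0$.

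We have found $97$ isolated points, while Lemma~\ref{lem:count} allows at most
$96$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Put $u_j=\vartheta_{1/2}(z_j,t_j)/\vartheta_0(z_j,t_j)$, where $t_1,t_2,t_3$
are the diagonal entries of $\tau_0$. This is a non-constant even meromorphic
function of $z_j$. By \eqref{eq:prod}, the map $\phi_{\tau_0}$ is given by
\[
F=(F_1,F_2,F_3)=(u_2u_3,\ u_1u_3,\ u_1u_2).
\]
It is invariant under the involution $\iota(z)=(-z_1,-z_2,z_3)$ of
$A_{\tau_0}$, and its Jacobian determinant is $2\prod_ju_ju_j'$. Choose
$x_0\in\C^3$ such that all $u_j$ and $u_j'$ are finite and non-zero at $x_0$,
and $\iota x_0\neq\pm x_0$ in $A_{\tau_0}$.

By the implicit function theorem, there is a holomorphic function
$y=y(\tau,x)$, defined near $(\tau_0,x_0)$, with
\[
\phi_\tau(y)=\phi_\tau(x),\qquad y(\tau_0,x)=\iota x .
\]
On a small enough neighbourhood, the pairs $(x,y)$ satisfy the hypotheses of
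Proposition~\ref{prop:key}, so $\rk D_{x,y}\leq2$. At $\tau_0$ we have
\[
D_{x,\iota x}=d\phi_x\circ(\mathrm{id}-\iota)
=d\phi_x\circ\operatorname{diag}(2,2,0).
\]
Hence the rank is exactly $2$ near $(\tau_0,x_0)$. There is then a unique
plane $H(\tau,x)\subset\PR^3$ through $\phi_\tau(x)$ whose tangent space is
the image of $D_{x,y}$, and it depends holomorphically on $(\tau,x)$.

At $\tau_0$ this image is spanned by $(0,F_2,F_3)$ and $(F_1,0,F_3)$. So in
affine coordinates $Y_1,Y_2,Y_3$ the plane $H(\tau_0,x)$ is
\[
1-\frac{Y_1}{F_1(x)}-\frac{Y_2}{F_2(x)}+\frac{Y_3}{F_3(x)}=0 .
\]
Since $F$ is a local isomorphism at $x_0$, so is $x\mapsto H(\tau_0,x)$.
Therefore
\[
(\tau,x)\longmapsto\bigl(\tau,H(\tau,x)\bigr)
\]
is a local isomorphism at $(\tau_0,x_0)$. As $\MM$ is dense, the image of this
map contains a non-empty open subset of $\MM$.

Each surface $S$ in this open set contains the two distinct points $x$ and
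$y(\tau,x)$, and Proposition~\ref{prop:crit}(1) shows that $\phi_S$ identifies
them. So $\NN$ has an interior point, and $\NN=\MM$ by
Remark~\ref{rmk:closed}.
\end{proof}

\begin{rmk}
Let $\iota_j$ be the change of sign of $z_j$. On the locus
$\tau_{12}=\tau_{23}=0$, Proposition 5.4 of \cite{Ces}, with the indices
permuted, says that the canonical map identifies only pairs of the form
$(x,\iota_2x)$ or $(x,\iota_1\iota_3x)$. The pairs constructed above are close
to $(x_0,\iota_1\iota_2x_0)$ and have neither form. So that proposition, on
which the final argument of \cite{Ces} depends, is false.

One step of its proof which does not hold is the following. The equation of
$S$ is written there as $\nu\theta_0+\xi\theta_1$, and pairs lying over
$\{\nu=\xi=0\}$ are treated by means of the canonical embeddings of the curves
$\{\nu=0\}$ and $\{\xi=0\}$. But $\phi_S$ records only the combination
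$\theta_0\,d\nu+\theta_1\,d\xi$, and not $d\nu$ or $d\xi$ separately.
\end{rmk}

\section{On the canonical map in the base point free case}\label{sec:yes}

We deduce Theorem~\ref{thm:yes} from the following statement.

\begin{prop}\label{prop:bpf}
Let $A$ be an abelian threefold of Picard number one, and let $\LL$ be ample
and base point free. Then a general $S\in|\LL|$ has very ample canonical
bundle.
\end{prop}

We keep these hypotheses until the end of its proof. They imply that $A$ is
simple, that $\phi$ is finite, and hence that $d\geq4$. After a translation we
may assume that $(-1)^*\LL\cong\LL$. Then $K(\LL)$ and $-1$ act on $\PR^{d-1}$
by projective transformations, and $\phi$ is equivariant. Consequently:
\begin{itemize}
\item the schemes $X_a$ and $R_v$ are invariant under $K(\LL)$;
\item $X_a$ is invariant under $z\mapsto-z-a$, and $R_v$ under $z\mapsto-z$.
\end{itemize}

\begin{lem}\label{lem:finite}
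Every $R_v$ is finite, and $X_a$ is finite unless $a$ is a torsion point.
\end{lem}

\begin{proof}
Let $f\colon C\to A$ be a non-constant map from a smooth connected projective
curve. The homomorphism $\psi=f^*\circ\lambda\colon A\to\Pic^0(C)$ is
non-zero, since $f^*$ is dual to the homomorphism $J(C)\to A$ induced by $f$.
As $A$ is simple, $\psi$ has finite kernel and injective differential.

If $f(C)\subset X_a$, then $f^*\LL\cong f^*t_a^*\LL$, so $\psi(a)=0$ and $a$
is torsion. If $f(C)\subset R_v$, then the cocycle $\partial_v\log(s_i/s_j)$
vanishes on $C$. By \eqref{eq:dlambda} this gives $d\psi(v)=0$, which is
impossible.
\end{proof}

\begin{lem}\label{lem:rank}
If $x\in R_v$ and $2x\notin K(\LL)$, then $\rk D'_{x,v}\geq2$. If $a$ is not
torsion, $x\in X_a$ and $2x+a\notin K(\LL)$, then $\rk D_{x,x+a}\geq2$.
\end{lem}

\begin{proof}
In both cases the scheme is finite, and the orbit of $x$ under the symmetries
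above has $2d^2$ points. If the rank were at most $1$, the tangent space at
each of these points would have dimension at least $2$. Lemma~\ref{lem:count}
would then give $8d^2\leq24d$, contrary to $d\geq4$.
\end{proof}

For torsion points $a$ a weaker statement will be enough.

\begin{lem}\label{lem:torsion}
For every $a\neq0$ we have $\dim X_a\leq1$, and $D_{x,x+a}=0$ for only
finitely many $x\in X_a$.
\end{lem}

\begin{proof}
We claim that a non-empty reduced $K(\LL)$-invariant closed subset
$Z\subset A$ of pure codimension $j\in\{1,2\}$ has class $c\,\LL^j$ with
$c\geq2$. The class has this form, with $c>0$ rational, because the Picard
number is one; for $j=2$ we use the hard Lefschetz theorem. It is also the
pull-back of an integral class on $A/K(\LL)$. In a suitable basis
$\xi_i,\eta_i$ of $H^1(A/K(\LL),\Z)$ we have
$c_1(\LL)=\sum_i d_i^{-1}\xi_i\wedge\eta_i$. So $c/d_3\in\Z$ if $j=1$, and
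$2c/(d_2d_3)\in\Z$ if $j=2$. Since $d\geq4$ forces $d_3\geq2$ and
$d_2d_3\geq4$, the claim follows.

The scheme $X_a$ is cut out by the minors
\[
s_i(x)s_k(x+a)-s_k(x)s_i(x+a),
\]
which are sections of $\LL\otimes t_a^*\LL\equiv2\LL$. They are not all zero.
Otherwise $\phi\circ t_a=\phi$, so $a\in K(\LL)$ has finite order $n>1$. Then
$\LL$ would descend, with all its $d$ sections, to an ample bundle on
$A/\langle a\rangle$, and such a bundle has $h^0=d/n$.

Suppose that $X_a$ contains a divisor. By the claim, the union of its
divisorial components is the whole divisor of every non-zero minor, so all the
minors are proportional. They are the Pl\"ucker coordinates of the line
through $\phi(x)$ and $\phi(x+a)$. This line is therefore constant and
contains $\phi(A)$, which is absurd. Hence $\dim X_a\leq1$.

Two general linear combinations of the minors now meet in an effective
$1$-cycle of class $4\LL^2$. Both vanish to order at least two on the
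invariant closed set $\{x\in X_a : D_{x,x+a}=0\}$. If this set had a
one-dimensional part $Z$, the cycle would contain $4Z$, and the claim would
give $4\LL^3\geq4\,\LL\cdot Z\geq8\LL^3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bpf}]
A general $S$ is smooth and avoids the finite set $\{x : 2x\in K(\LL)\}$. We
show that the hyperplanes which occur in Proposition~\ref{prop:crit} for such
surfaces form a family of dimension at most $d-2$, which is less than
$\dim|\LL|$. The hyperplanes through a given point and tangent to a given
$r$-dimensional space of directions form a projective space of dimension
$d-2-r$.

\emph{Tangent vectors.} By Lemma~\ref{lem:finite}, the pairs $(x,[v])$ with
$x\in R_v$ form a set of dimension at most $\dim\PR(V)=2$. By
Lemma~\ref{lem:rank}, those with $2x\notin K(\LL)$ contribute a family of
hyperplanes of dimension at most $2+(d-4)=d-2$.

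\emph{Pairs of points.} Partition $\{(x,y) : x\neq y,\ \phi(x)=\phi(y)\}$ into
finitely many smooth irreducible locally closed sets $Y$, on each of which
$D_{x,y}$ has constant rank $r$. It suffices to prove that $\dim Y\leq r$.
Since $\phi$ is finite, the maps $y$ and $\phi(y)$ have finite fibres on $Y$,
and $\dim Y\leq3$. A tangent vector $(u,w)\in V\times V$ to $Y$ satisfies
$d\phi_x(u)=d\phi_y(w)$, hence
\begin{equation}\label{eq:tangent}
D_{x,y}(u)=d\phi_y(w-u).
\end{equation}
We distinguish three cases.
\begin{itemize}
\item[a)] \emph{$y-x$ is constant on $Y$.} Then $\dim Y\leq r$ by
Lemma~\ref{lem:torsion}.
\item[b)] \emph{$x+y$ is constant on $Y$.} Then $u=-w$, and the right side of
\eqref{eq:tangent} is twice the differential of $\phi(y)$ on $Y$. At a general
point this differential is injective, so $\dim Y\leq r$.
\item[c)] \emph{Neither is constant.} At a very general point of $Y$, the
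difference $y-x$ is not torsion and $x+y\notin K(\LL)$. So $r\geq2$ by
Lemma~\ref{lem:rank}, and only the case $\dim Y=3$ remains. The map $y-x$ is
generically finite on $Y$ by Lemma~\ref{lem:finite}, so in this case both
$y-x$ and $y$ map $Y$ dominantly to $A$. At a general point, $w-u$ therefore
runs through $V$ and $d\phi_y$ is injective. Now \eqref{eq:tangent} gives
$r=3$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yes}]
Base point freeness of $\LL_\tau$ is an open condition on $\tau$, and the
$\tau$ for which $A_\tau$ has Picard number one are dense in $\HH_3$. By
Proposition~\ref{prop:bpf} and Remark~\ref{rmk:closed}, it is therefore enough
to find one base point free $\LL_\tau$ of each type.

Take $\tau$ diagonal. By \eqref{eq:prod}, a base point can exist only if $G$
is covered by three sets of the form $\{c_1=k_1\}$, $\{c_2=k_2\}$,
$\{c_3=k_3\}$. We choose $G$ so that this cannot happen.
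\begin{itemize}
\item If $d_3\geq4$, let $G$ be generated by $(1,0,0)/d_1$, $(0,1,0)/d_2$ and
$(1,1,1)/d_3$. Each of the three sets contains at most one of the $d_3$
multiples of the last generator.
\item If $d_1\geq2$, then $G$ contains $(\frac1{d_1}\Z/\Z)^3$, and hence an
element with $c_j\neq k_j$ for all $j$.
\item For the type $(1,3,3)$, let $G$ be the plane $c_1+c_2+c_3=0$ in
$(\frac13\Z/\Z)^3$. Three pairwise non-parallel lines do not cover its nine
points.
\end{itemize}
Every type with $d\geq4$ other than $(1,2,2)$ belongs to one of these cases.
\end{proof}

\end{document}
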